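\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fn}{\mathfrak n}
\newcommand{\Db}{\mathrm D^b}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\we}{\wedge}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\title{A short construction of full exceptional collections\\ on Lagrangian Grassmannians}
\author{Claude}
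\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Beilinson \cite{Beil} and Kapranov \cite{Kap} described the derived categories of projective spaces, Grassmannians and quadrics by means of finitely many vector bundles. These bundles form \emph{full exceptional collections}. A sequence $E_1,\ldots,E_N$ in the bounded derived category $\Db(X)$ is called exceptional if $\Hom^*(E_i,E_i)=k$ and $\Hom^*(E_j,E_i)=0$ for $j>i$, and full if it generates $\Db(X)$. Throughout, the field $k$ is algebraically closed of characteristic zero.

On the Lagrangian Grassmannian $LG(n,2n)$ few irreducible homogeneous bundles are exceptional, and the known constructions are considerably longer. Polishchuk and Samokhin \cite{PS} treated $n=4$ and $n=5$ by explicit computations with extensions. Kuznetsov and Polishchuk \cite{KP} obtained an exceptional collection of length $2^n$ for every $n$ from their theory of exceptional blocks. Fonarev \cite{F22}, whose work is the closest to ours, proved that it is full by finding two geometric descriptions of its members and joining them in Lagrangian staircase complexes. He also derived a Lefschetz collection on $LG(5,10)$. Guseva and Novikov \cite{GN} extended fullness to all symplectic Grassmannians using further staircase complexes. Samokhin and van der Kallen \cite{SvdK} produce full exceptional collections of complexes on all generalized flag varieties from highest weight structures on representations of a Borel subgroup.

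Here we give a direct proof for all $n$ (Theorem \ref{main-thm}) that needs neither the block criterion of \cite{KP} nor staircase complexes. Orthogonality between different blocks comes from a zero coordinate in Bott's theorem. Exceptionality within a block comes from the Poincar\'e lemma. Fullness comes from pushing forward Kapranov's generators of an ordinary Grassmannian. Beyond the theorems of Bott and Kapranov, we use only standard properties of Schur functors and mutations.

We then deduce the collections of \cite{PS}. For $LG(4,8)$ we obtain exactly the statement given there (Theorem \ref{L4-thm}). For $LG(5,10)$ \emph{the statement of \cite[Theorem 4.5]{PS} is false as written}: it requires the vanishing of a group $\Ext^2(F_1(1),G)$ which has dimension $10$. The error lies in the case $j=-1$ of \cite[Lemma 4.1(ii)]{PS}. We show that the theorem becomes true when the bundle $G$ is replaced by another one (Theorem \ref{L5-thm}). We also prove everything that it asserts about the original sequence, apart from this vanishing and its twist by $\OO(3)$ (Theorem \ref{PS-thm}).

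The collection of Theorem \ref{main-thm} is that of \cite{KP}, and the theorem is due to \cite{KP} and \cite{F22}; our contribution is the proof. Direct images from two-step flag varieties are used in \cite{F15,F22,GN}, transposition of diagrams governs the dual collections of \cite{Kap,F23}, and the computation in Section \ref{exc-sec} is in the spirit of the Koszul duality of \cite{SS}. The $LG(5,10)$ part of \cite{PS} is the subject of a remark in \cite{F22}, and we claim no priority for the correction or for the choice of the replacement bundle.

\section{Schur functors and Bott's theorem}

Let $V$ be a symplectic space of dimension $2n$ and let $X=LG(V)$. The tautological bundles form an exact sequence
$$0\to U\to V\ot\OO\to Q\to 0,\qquad U=Q^*.$$
Put $\OO(1)=\we^nQ$. Then $\we^aU(1)=\we^{n-a}Q$ and $\omega_X=\OO(-n-1)$.

We write $\lan\ldots\ran$ for the smallest triangulated subcategory that contains the given objects and is closed under direct summands. The triangulated hull $\cC$ of an exceptional collection is admissible \cite{Bondal}. Hence it is already closed under summands, and it equals $\Db(X)$ as soon as $\cC^\perp=0$. A full exceptional collection remains one after a mutation, and also after its first member is tensored with $\omega_X^{-1}$ and moved to the end \cite{Bondal,BK}. We call the latter operation and its inverse \emph{rotations}.

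For a partition $\la$ we denote by $|\la|$ its size, by $\ell(\la)$ its number of rows, and by $\la'$ its transpose. The bundle $S^\ga Q$ is defined for every weakly decreasing $\ga\in\mathbb Z^n$, and $S^\la Q=0$ for partitions with $\ell(\la)>n$. We use the following standard facts (see \cite[Chapter 2]{Wey}).

\begin{itemize}
\item[(S1)] If the Littlewood--Richardson coefficient $c^\ga_{\nu\al}$ is nonzero, then $\nu,\al\subset\ga$, $\ga_1\le\nu_1+\al_1$ and $\ell(\ga)\le\ell(\nu)+\ell(\al)$. If $S^\ga Q$ occurs in $S^\mu Q\ot S^\la U$, then $-\la_{n+1-i}\le\ga_i\le\mu_i$ and $\sum\ga_i=|\mu|-|\la|$.
\item[(S2)] An exact sequence of bundles $0\to H'\to H\to H''\to0$ gives a filtration of $S^\mu H$ with quotients $S^{\mu/\al}H'\ot S^\al H''$, $\al\subset\mu$.
\item[(S3)] One has $\we^i(A\ot B)=\bigoplus_{|\la|=i}S^\la A\ot S^{\la'}B$. For $i>0$, every Schur functor $S^\ga$ occurring in $\we^i(S^2)$ satisfies $\ga_1=\ell(\ga)+1$.
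\end{itemize}

Let $\rho=(n,\ldots,1)$. Bott's theorem \cite{Bott} says that $H^*(X,S^\ga Q)=0$ unless the absolute values of the entries of $x=\ga+\rho$ are nonzero and distinct. In that case write them in decreasing order as $\kappa+\rho$. The cohomology is then the irreducible $\Sp(V)$-module of highest weight $\kappa$, placed in degree $\#\{i\le j: x_i+x_j<0\}$. Call $d$ a \emph{midpoint} of $x$ if $2d=x_i+x_j$ for some $i,j$, possibly equal. Thus
\begin{equation}\label{mid-eq}
H^*(X,S^\ga Q(-d))=0\quad\text{if $d$ is a midpoint of $\ga+\rho$.}
\end{equation}

For a partition $\la$ set $\cY_\la=\lan S^\mu Q:\mu\subset\la\ran$.

\begin{lem}\label{tr-lem}
One has $\cY_\la=\lan S^\al U:\al\subset\la'\ran$. In other words, $\cY_\la^*=\cY_{\la'}$.
\end{lem}

\begin{proof}
The complex $U\to V\ot\OO$ resolves $Q$. Applying a Young symmetrizer to its tensor power gives the exact Schur complex
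\begin{equation}\label{schur-eq}
0\to S^{\mu'}U\to\cdots\to\bigoplus_{\nu\subset\mu,\ |\nu|=i}S^{\mu/\nu}V\ot S^{\nu'}U\to\cdots\to S^\mu V\ot\OO\to S^\mu Q\to0.
\end{equation}
This proves one inclusion, and the other follows by induction on $|\mu|$.
\end{proof}

\begin{lem}\label{van-lem}
If $d\ge1$ and $\la_1+\ell(\mu)+d\le n$, then $\Hom^*(\cY_\la(d),\cY_\mu)=0$.
\end{lem}

\begin{proof}
By Lemma \ref{tr-lem} it suffices to show that $S^\al Q\ot S^\nu Q(-d)$ is acyclic for $\al\subset\la'$ and $\nu\subset\mu$. A summand $S^\ga Q$ of $S^\al Q\ot S^\nu Q$ has $\ell(\ga)\le n-d$. So $d$ is an entry of $\ga+\rho$, and \eqref{mid-eq} applies.
\end{proof}

\begin{lem}\label{triv-lem}
If $\nu_1+\al_1\le n+1$, then $\Sp(V)$ acts trivially on $\Hom^*(S^\nu Q,S^\al U)$.
\end{lem}

\begin{proof}
If $S^\ga Q$ occurs in $S^\nu U\ot S^\al U$, then the entries of $\ga$ lie in $[-n-1,0]$, and those of $\ga+\rho$ lie in $[-n,n]$. If their absolute values are nonzero and distinct, they are $n,\ldots,1$, so $\kappa=0$.
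\end{proof}

\section{The exceptional bundles}\label{exc-sec}

Write $X=\Sp(V)/P$. We denote a homogeneous bundle and the corresponding $P$-module by the same letter. The Levi subgroup of $P$ is $L=\GL(Q)$, and the unipotent radical is abelian with Lie algebra $\fn=S^2U$. An irreducible $L$-module $S^\ga Q$ is \emph{polynomial} if $\ga_n\ge0$.

Let $\ell(\la)\le n$ and consider the free $\Sym(\fn)$-module $\Sym(\fn)\ot S^\la Q$. Tensoring with $U$ can only lower the entries of a highest weight, so the non-polynomial irreducible $L$-summands span a submodule. Define
$$E^\la=\big(\Sym(\fn)\ot S^\la Q\big)\big/(\text{non-polynomial summands}).$$
This is a finite-dimensional $P$-module generated by $S^\la Q$, hence a homogeneous bundle. It surjects onto $S^\la Q$, and the kernel is filtered by bundles $S^\nu Q$ with $\nu\subsetneq\la$. In particular,
\begin{equation}\label{gen-eq}
\cY_\la=\lan E^\mu:\mu\subset\la\ran.
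\end{equation}

\begin{lem}\label{key-lem}
Let $\la$ and $\al$ have at most $n$ rows, and let $\la_1+\al_1\le n+1$. Then
$$\Hom^i(E^\la,S^\al U)\simeq\Hom_L\big(S^\al Q,\ S^{\la'}Q\ot\we^{i-|\la|}(S^2Q)\big).$$
In particular, $\Hom^*(E^\la,S^\al U)$ vanishes unless $\la'\subset\al$, and equals $k[-|\la|]$ for $\al=\la'$.
\end{lem}

\begin{proof}
{\bf Step 1}. For every homogeneous bundle $M$ one has $H^*(X,M)^{\Sp(V)}=H^*(\fn,M)^L$ (see \cite{Bott}). By Lemma \ref{triv-lem}, all of $\Hom^*(E^\la,S^\al U)$ is invariant. It is therefore computed by the Chevalley--Eilenberg complex
$$C^\bullet=\Hom_L\big(E^\la\ot S^\al Q,\ \we^\bullet(S^2Q)\big),\qquad
(df)(e\ot s)=\sum_j y_j\we f(\xi_je\ot s),$$
where $(\xi_j)$ and $(y_j)$ are dual bases of $\fn$ and $S^2Q$.

\medskip\noindent
{\bf Step 2}. We separate the two tensor factors. Let $A$ and $B$ be two copies of the vector space $Q$, and put
$$\widetilde C^\bullet=\Hom_{\GL(A)\times\GL(B)}\big(E^\la\ot S^\al B,\ \we^\bullet(S^2(A\oplus B))\big).$$
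Here $E^\la$ is built from $A$, and $d$ is given by the same formula with $y_j\in S^2A$. The addition map $A\oplus B\to Q$ induces a morphism of complexes $\widetilde C^\bullet\to C^\bullet$. We claim that it is an isomorphism. In each degree it is a direct sum of maps
$$\Hom_{\GL(A)\times\GL(B)}\big(S^\nu A\ot S^\al B,\,S^\ga(A\oplus B)\big)\to\Hom_L(S^\nu Q\ot S^\al Q,\,S^\ga Q),$$
where $\nu\subset\la$ and $S^\ga$ occurs in $\we^\bullet(S^2)$. These maps are surjective. Indeed, by Schur--Weyl duality every $L$-map $Q^{\ot a}\ot Q^{\ot b}\to Q^{\ot(a+b)}$ is a linear combination of permutations, and permutations lift to maps $A^{\ot a}\ot B^{\ot b}\to(A\oplus B)^{\ot(a+b)}$. The source has dimension $c^\ga_{\nu\al}$. If $\ell(\ga)\le n$, so does the target. If $\ell(\ga)>n$, then $\ga_1\ge n+2>\nu_1+\al_1$ by (S3), so $c^\ga_{\nu\al}=0$. This proves the claim.

\medskip\noindent
{\bf Step 3}. The $\GL(A)$-module $\we^\bullet(S^2(A\oplus B))$ is polynomial. Hence in $\widetilde C^\bullet$ we may replace $E^\la$ by $\Sym(S^2A^*)\ot S^\la A$. Since $S^2(A\oplus B)=S^2A\oplus(A\ot B)\oplus S^2B$, this identifies $\widetilde C^\bullet$ with the multiplicity space of $S^\la A\ot S^\al B$ in
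$$\big[\Sym(S^2A)\ot\we^\bullet(S^2A)\big]\ot\we^\bullet(A\ot B)\ot\we^\bullet(S^2B).$$
The differential acts only on the bracket, as $\sum_j\partial/\partial y_j\ot(y_j\we\,\cdot\,)$. So the bracket is the de Rham complex of a polynomial ring, and its cohomology is $k$ in degree $0$. The formula now follows from (S3), and the last assertion from (S1).
\end{proof}

\begin{thm}\label{exc-thm}
Let $\la$ and $\mu$ have at most $n$ rows, and let $\la_1+\ell(\mu)\le n+1$. Then $\Hom^*(E^\la,S^\mu Q)$ and $\Hom^*(E^\la,E^\mu)$ vanish unless $\la\subset\mu$, and both equal $k$ for $\la=\mu$.
\end{thm}

\begin{proof}
Apply $\Hom^*(E^\la,-)$ to \eqref{schur-eq}. By Lemma \ref{key-lem}, a term $S^{\nu'}U$ contributes only if $\la\subset\nu\subset\mu$. For $\la=\mu$ only the leftmost term contributes, and it gives $k$ in degree $0$. The assertions about $E^\mu$ follow from its filtration.
\end{proof}

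Let us identify the bundles used in \cite{PS}. Put $R=S^{(2,1)}Q$, $T=S^{(3,1,1)}Q$, $F=E^{(2,1)}$ and $G=E^{(3,1,1)}$. Pieri's rule gives $E^{(1^a)}=\we^aQ$ and exact sequences
\begin{equation}\label{FG-eq}
0\to Q\to F\to R\to0,\qquad 0\to R\oplus\we^3Q\to G\to T\to0.
\end{equation}
(The term $\Sym^2\fn=S^4U\oplus S^{(2,2)}U$ contributes nothing to $G$, since neither diagram fits into $(3,1,1)$.) The next lemma shows that $F$ and $G$ are the bundles called $F_1$ and $G$ in \cite{PS}, where they are defined by these extension properties.

\begin{lem}\label{id-lem}
For $n\ge4$, $F$ is the unique nonsplit extension of $R$ by $Q$. For $n=5$, $\overline G=G/\we^3Q$ is the unique nonsplit extension of $T$ by $R$, and $G$ is the unique nonsplit extension of $\overline G$ by $\we^3Q$.
\end{lem}

\begin{proof}
By Theorem \ref{exc-thm}, $\Hom^*(F,Q)$, $\Hom^*(G,R)$ and $\Hom^*(G,\we^3Q)$ vanish. So the connecting maps identify $\Ext^1(R,Q)$, $\Ext^1(T,R)$ and $\Ext^1(\overline G,\we^3Q)$ with
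$$\Hom(Q,Q),\qquad\Hom(R\oplus\we^3Q,R),\qquad\Hom(\we^3Q,\we^3Q).$$
These spaces are one-dimensional by the same theorem, because $\Hom(R,R)\subset\Hom(F,R)=k$. Their obvious generators correspond to the stated extensions.
\end{proof}

\section{A full exceptional collection on $LG(n,2n)$}

For $0\le h\le n$ let $\Box_h$ be the rectangle with $h$ rows and $n-h$ columns, and put
$$\cC_h=\cY_{\Box_h},\qquad\cN_h=\lan S^\la U:\la_1\le h\ran,$$
where $\la$ runs over partitions. By Lemma \ref{tr-lem},
\begin{equation}\label{block-eq}
\cC_h=\lan S^\la U:\la_1\le h,\ \ell(\la)\le n-h\ran.
\end{equation}
Let $\mathrm{Gr}_m$ be the Grassmannian of $m$-dimensional quotients of $V$, with tautological subbundle $H$. Kapranov's theorem \cite{Kap} states that the bundles $S^\mu H$, for partitions with $\mu_1\le m$, generate $\Db(\mathrm{Gr}_m)$.

\begin{lem}\label{full-lem}
For $1\le h\le n$ one has $\cN_h\subset\lan\cN_{h-1}(-1),\cC_h\ran$.
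\end{lem}

\begin{proof}
Put $m=h-1$. Let $p:Z\to X$ be the relative Grassmannian of rank $m$ quotients of $Q$, with tautological sequence $0\to K\to p^*Q\to M\to0$. The surjection $V\ot\OO\to M$ defines a map $q:Z\to\mathrm{Gr}_m$, and there is an exact sequence
\begin{equation}\label{H-eq}
0\to p^*U\to q^*H\to K\to0.
\end{equation}
Below $p_*$ denotes the derived direct image.

\medskip\noindent
{\bf Step 1}. \emph{Let $0\le j\le m$ and $\al_1\le m$. Then $p_*(\we^jM\ot S^\al K)$ is zero or a shift of $\we^{j+|\al|}Q$. It is $\we^jQ$ if $\al=\emptyset$, and zero if $j=0$ and $\al\ne\emptyset$.}

We may assume $\ell(\al)\le n-m$. Let $x=(1^j,0^{m-j},\al)+\rho$. By Bott's theorem for $\GL(n)$ \cite[\S4.1]{Wey}, the direct image vanishes if $x$ has a repeated entry. Otherwise it is $S^\ga Q$, shifted by the number of inversions of $x$, where $\ga+\rho$ is the decreasing rearrangement of $x$. The entries of $x$ lie in $[1,n+1]$, which forces $\ga=(1^i,0^{n-i})$, and comparing sums gives $i=j+|\al|$. For $j=0$ they lie in $[1,n]$, which forces $i=0$.

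\medskip\noindent
{\bf Step 2}. \emph{The functor $p_*q^*$ maps $\Db(\mathrm{Gr}_m)$ into $\cN_m$.}

Indeed, (S2) applied to \eqref{H-eq} and Step 1 with $j=0$ give $p_*q^*S^\mu H=S^\mu U$ for each of Kapranov's generators.

\medskip\noindent
{\bf Step 3}. We prove that $S^\la U\in\lan\cN_m(-1),\cC_h\ran$ for $\la_1\le h$ and $\ell(\la)\le n$, by induction on $|\la|$. If $\ell(\la)\le n-h$, use \eqref{block-eq}. Otherwise $\ell(\la)=n-j$ with $0\le j\le m$. Removing the first column of $\la$ leaves a partition $\mu$ with $\mu_1\le m$. The bundle $M$ is pulled back from $\mathrm{Gr}_m$, so by Step 2
$$p_*(\we^jM\ot q^*S^\mu H)(-1)\in\cN_m(-1).$$
By (S2) and Step 1, this object is an iterated extension of $\we^{n-j}U\ot S^\mu U$ and of shifts of some of the bundles
$$\we^{n-j-|\al|}U\ot S^{\mu/\al}U,\qquad\emptyset\ne\al\subset\mu.$$
The latter are sums of bundles $S^\nu U$ with $\nu_1\le h$ and $|\nu|=|\la|-2|\al|$, to which the induction hypothesis applies. Hence $\we^{n-j}U\ot S^\mu U$ lies in our subcategory, and so does its summand $S^\la U$.
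\end{proof}

\begin{thm}\label{main-thm}
The $2^n$ bundles $E^\la(h)$, where $0\le h\le n$ and $\la\subset\Box_h$, ordered first by $h$ and then by $|\la|$, form a full exceptional collection on $LG(n,2n)$. In particular,
$$\Db(X)=\lan\cC_0,\cC_1(1),\ldots,\cC_n(n)\ran.$$
\end{thm}

\begin{proof}
By Theorem \ref{exc-thm} and \eqref{gen-eq}, the bundles with fixed $h$ form an exceptional collection generating $\cC_h(h)$. For $h'>h$ we have $(n-h')+h+(h'-h)=n$, so $\Hom^*(\cC_{h'}(h'),\cC_h(h))=0$ by Lemma \ref{van-lem}. Thus the whole collection is exceptional.

Let $\cC$ be the subcategory it generates. Since $\cN_0=\cC_0$, Lemma \ref{full-lem} gives $\cN_h(h)\subset\cC$ by induction on $h$. Let $\iota:X\to\mathrm{Gr}_n$ be the embedding. By Kapranov's theorem $\iota^*\Db(\mathrm{Gr}_n)\subset\cN_n$. So for $N\in\cC^\perp$ adjunction gives $\iota_*(N(-n))=0$, whence $N=0$.
\end{proof}

One more observation is needed to pass to the collections of \cite{PS}. For $n\ge a\ge b\ge0$ write $[a,b]=\we^aQ\ot\we^bQ$.

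\begin{lem}\label{filt-lem}
Fix $r\in[0,n]$. A triangulated subcategory that contains $\OO(1)$ and all but one of the bundles $[a,b]$ with $a-b=r$ contains the remaining one as well.
\end{lem}

\begin{proof}
By (S2), these bundles are the quotients of a filtration of $\we^{n-r}V\ot\OO(1)$.
\end{proof}

\section{The case of $LG(4,8)$}

Let $n=4$ and $\cB=(\OO,Q,\we^2Q)$. Let $S$ be the kernel of the natural surjection $f:V\ot\we^2Q\to R$. It contains $U\ot\we^2Q=Q\oplus R^*(1)$, with quotient $\we^3Q=U(1)$. Following \cite{PS}, put $E=S/Q$. Thus $E^*(1)$ is an extension of $R$ by $Q$.

\begin{thm}\label{L4-thm}
The collection $(\OO,E,Q,\we^2Q,\cB(1),\cB(2),\cB(3),\cB(4))$ on $LG(4,8)$ is exceptional and full.
\end{thm}

\begin{proof}
We first prove this for $(\cB,F,\cB(1),\ldots,\cB(4))$, and then mutate.

\medskip\noindent
{\bf Step 1}. \emph{Exceptionality.} The collection $(\cB,F)$ is exceptional by Theorem \ref{exc-thm}. By \eqref{mid-eq} it remains to see that $1,2,3,4$ are midpoints of $x=\ga+\rho$ whenever $S^\ga Q$ occurs in $S^\mu Q\ot\we^aU$, with $a\le2$ and $\mu\in\{\emptyset,(1),(1,1),(2,1)\}$. By (S1),
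$$(x_1,x_2)\in\{(4,3),(5,3),(5,4),(6,3),(6,4)\},\qquad(x_3,x_4)\in\{(2,1),(2,0),(1,0)\}.$$
All these vectors have the required midpoints except $(6,3,1,0)$. That one does not occur: it has $\sum\ga_i=0$, while $\ga_1=2$ forces $\mu=(2,1)$ and $\sum\ga_i\ge1$.

\medskip\noindent
{\bf Step 2}. \emph{Fullness.} Let $\cC$ be the subcategory generated by the collection. By Lemma \ref{tr-lem} it contains $U(j)$ and $S^2U(j)$ for $0\le j\le4$. So it contains $\we^aQ(j)$ for all $a$ and $0\le j\le3$, and hence $\cC_0$, $\cC_1(1)$, $\cC_3(3)$ and $\cC_4(4)$. By Theorem \ref{main-thm}, only $\cC_2(2)=\cY_{(2,2)}(2)$ is left.

Since $[2,1]=R\oplus\we^3Q\in\cC$, Lemma \ref{filt-lem} with $r=1$ gives $[3,2]=U\ot\we^2U(2)\in\cC$. Thus $S^{(2,1)}U(2)\in\cC$, and $\cY_{(2,1)}(2)\subset\cC$ by Lemma \ref{tr-lem}. In particular $[1,1](2)\in\cC$. Also $[3,3](2)=S^2U(4)\oplus\we^2Q(3)\in\cC$. Now Lemma \ref{filt-lem} with $r=0$, twisted by $\OO(2)$, gives $[2,2](2)\in\cC$. This bundle has $S^{(2,2)}Q(2)$ as a summand.

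\medskip\noindent
{\bf Step 3}. \emph{Mutation.} The bundle $\we^2U\ot R$ is the sum of $Q$ and of bundles $S^\ga Q$ with $\ga_4=-1$, which are acyclic. So $\Hom^*(\we^2Q,F)=\Hom^*(\we^2Q,R)=V$. The evaluation map $V\ot\we^2Q\to F$ is equivariant and lifts $f$. It is surjective because $R$ generates the $P$-module $F$. Its kernel is a homogeneous subbundle of $S$ with quotient $Q$. As $Q$ occurs in $S$ only once, this kernel maps isomorphically to $E$. Therefore $E$ is the left mutation of $F$ through $\we^2Q$, and $(\OO,Q,E,\we^2Q,\cB(1),\ldots,\cB(4))$ is full and exceptional.

Being exceptional, $E^*(1)$ is indecomposable, so $E^*(1)\simeq F$ by Lemma \ref{id-lem}. Hence $\Hom^*(Q,E)=\Hom^*(F,\we^3Q)=0$ by Theorem \ref{exc-thm}, and we may interchange $Q$ and $E$.
\end{proof}

\section{The case of $LG(5,10)$}

Let $n=5$. Put $G'=E^{(2,2)}$, a bundle filtered by $\OO$, $S^2Q$ and $S^{(2,2)}Q$, and consider the blocks
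$$\cB=(\OO,Q,\we^2Q,F,\we^3Q),\qquad\cA=(\cB,G),\qquad\cA'=(\cB,G').$$
The first two are those of \cite{PS}.

\begin{lem}\label{D-lem}
The subcategory $\cD=\lan\cB,\cB(1)\ran$ contains $[a,0]$ for all $a$, $[a,1]$ for $a\ge2$, and $[4,2]$.
\end{lem}

\begin{proof}
It contains $[a,0]$ and $[5,a]$ for $a\le3$, as well as $[4,0]=U(1)$. It contains $[2,1]=R\oplus\we^3Q$ and $[2,1](1)$. Hence it contains $[4,2]=U\ot\we^2Q(1)$, the kernel of the surjection $V\ot\we^2Q(1)\to[2,1](1)$. Lemma \ref{filt-lem} with $r=2,3$ gives $[3,1]$ and $[4,1]$.
\end{proof}

\begin{thm}\label{L5-thm}
The collection $(\cA',\cB(1),\cB(2),\cA'(3),\cB(4),\cB(5))$ on $LG(5,10)$ is exceptional and full.
\end{thm}

\begin{proof}
Put $\cY=\cY_{(2,1)}$ and $\cY'=\cY_{(2,2)}$, so that $\cY\subset\cY'$. Both are stable under duality by Lemma \ref{tr-lem}. We first establish a semiorthogonal decomposition
\begin{equation}\label{sod-eq}
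\Db(X)=\lan\cY',\cY(1),\cY(2),\cY'(3),\cY(4),\cY(5)\ran.
\end{equation}

\noindent
{\bf Step 1}. \emph{Semiorthogonality.} Let $S^\ga Q$ occur in $S^\mu Q\ot S^\la U$ with $\la,\mu\subset(2,2)$, and let $x=\ga+\rho$. By (S1), $x_3=3$, so $\Hom^*(\cY'(3),\cY')=0$. If $\la\subset(2,1)$, then moreover $x_4\in\{1,2\}$, so $2$ is a midpoint of $x$. Together with Lemma \ref{van-lem} for $d=1$, this gives $\Hom^*(\cY(d),\cY')=0$ for $d=1,2,3$. Dualizing, we get $\Hom^*(\cY'(d),\cY)=0$ for $d=1,2$. By Serre duality, $\Hom^*(\cY(d),\cY')=0$ for $d=4,5$ as well.

\medskip\noindent
{\bf Step 2}. \emph{Generation.} Let $\cC=\lan\cY',\cY(1),\cY(2)\ran$. Since $\we^3Q=\we^2U(1)$, we have $\cD\subset\cC$. In addition $\cC$ contains $[1,1]$, $[5,4]=U(2)$, $[5,5]=\OO(2)$, and
$$[4,4]=U\ot U(2),\qquad[4,3]=R^*(2)\oplus\we^2Q(1),\qquad[2,2]=S^{(2,2)}Q\oplus[3,1].$$
Lemma \ref{filt-lem} with $r=1,0$ gives $[3,2]$ and $[3,3]$, so $\cC$ contains every $[a,b]$. Hence it contains every $S^\ga Q$ with all $\ga_i\in[0,2]$. By \eqref{block-eq}, $\cC_h(h)\subset\cC$ for $h\le2$. For $h\ge3$ the generators $S^\mu Q(h)$ of $\cC_h(h)$ have highest weights with entries in $[3,5]$, so $\cC_h(h)\subset\cC(3)$. Now \eqref{sod-eq} follows from Theorem \ref{main-thm}.

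\medskip\noindent
{\bf Step 3}. \emph{The collection.} By Theorem \ref{exc-thm}, and by the formula of Lemma \ref{key-lem} with $\al=(1,1)$, the sequence
$$(\we^2U,\OO,Q,\we^2Q,F,G')$$
is exceptional. By \eqref{schur-eq} with $\mu=(2)$, it generates $\cY'$, and its first five members generate $\cY$. Substitute these collections into \eqref{sod-eq}, writing $\we^2U=\we^3Q(-1)$. A rotation replaces the first member by $\we^3Q(5)$ at the end. The result differs from the required collection only in that $G'$ precedes $\we^3Q$ and $G'(3)$ precedes $\we^3Q(3)$. These pairs may be interchanged, since $\Hom^*(G',\we^3Q)=0$ by Theorem \ref{exc-thm}.
\end{proof}

Finally, we determine exactly what holds for the sequence in \cite[Theorem 4.5]{PS}.

\begin{thm}\label{PS-thm}
The members of $(\cA,\cB(1),\cB(2),\cA(3),\cB(4),\cB(5))$ are exceptional bundles that generate $\Db(LG(5,10))$. The space $\Hom^*$ from a later member to an earlier one is zero, with exactly two exceptions:
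$$\Hom^*(F(1),G)=\Hom^*(F(4),G(3))=V[-2].$$
\end{thm}

\begin{proof}
{\bf Step 1}. \emph{Generation.} Tensor the exact sequence $0\to\we^2U\to\we^2V\ot\OO\to V\ot Q\to S^2Q\to0$ with $S^2Q(1)$. By Pieri's rule we get
\begin{multline*}
0\to T\oplus S^{(2,1,1,1)}Q\to\we^2V\ot S^2Q(1)\to V\ot Q\ot S^2Q(1)\\
\to S^{(2,2)}Q(1)\oplus\big(Q\ot S^3Q(1)\big)\to0.
\end{multline*}
By Lemma \ref{D-lem}, $\cD$ contains $\we^aU(1)$ and $Q\ot\we^aU(1)$ for $a\le3$. By \eqref{schur-eq} it then contains $S^aQ(1)$ and $Q\ot S^aQ(1)$ for $a\le3$. It also contains the summand $S^{(2,1,1,1)}Q$ of $[4,1]$. So in the quotient category $\Db(X)/\cD$ we have
$$G\simeq T\simeq S^{(2,2)}Q(1)[-2]\simeq G'(1)[-2].$$
Hence the triangulated hull of our sequence contains $G'(1)$, and likewise $G'(4)$. It thus contains $(\cB,\cA'(1),\cB(2),\cB(3),\cA'(4),\cB(5))$. This collection is full, being obtained from that of Theorem \ref{L5-thm} by rotations and a twist.

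\medskip\noindent
{\bf Step 2}. \emph{Computation of $\Hom^*(\cB(d),G)$ for $1\le d\le5$.} Since $\Hom^*(\cB(d),\cB)=0$ by Theorem \ref{L5-thm}, we may replace $G$ by $T$, using \eqref{FG-eq}. Let $S^\ga Q$ occur in $T\ot S^\la U$, where $\la\in\{\emptyset,(1),(1,1),(2,1),(1,1,1)\}$, and let $x=\ga+\rho$. Let $\al$ and $\beta$ be the partitions formed by the positive entries of $\ga$ and of $-\ga$. By (S1),
$$\al\subset(3,1,1),\qquad\beta\subset\la,\qquad5-|\al|=|\la|-|\beta|.$$
In particular $|\al|\ge2$. The case $\beta=(1,1,1)$ is impossible, since $\ga$ would have six nonzero entries.

If $\al$ has one row, then $x$ is $(7,4,3,2,1)$, $(8,4,3,2,1)$ or $(8,4,3,2,0)$, and $1,\ldots,5$ are midpoints. Otherwise
$$x_2=5,\qquad x_3\in\{3,4\},\qquad(x_4,x_5)\in\{(2,1),(2,0),(2,-1),(1,0),(1,-1)\}.$$
Here $d$ is a midpoint of $(x_2,\ldots,x_5)$ unless this vector is $(5,4,2,-1)$ and $d=1$. In that case $\beta=(2)$, $\la=(2,1)$ and $\ga=(2,1,1,0,-2)$. This weight occurs in $T\ot R^*$ exactly once, because the skew diagram $(4,3,3,2)/(2,2,2,1)$ has a single Littlewood--Richardson filling of content $(3,1,1)$, with rows $11,\,2,\,3,\,1$. We have $x-(1^5)=(6,4,3,1,-2)$, so Bott's theorem gives $H^*(X,S^\ga Q(-1))=V[-2]$. Thus $\Hom^*(F(1),G)=V[-2]$, and all the other spaces considered in this step vanish.

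\medskip\noindent
{\bf Step 3}. \emph{The remaining pairs.} Theorem \ref{L5-thm} covers the pairs involving neither $G$ nor $G(3)$. Step 2, twisted by $\OO(3)$, covers morphisms from $\cB(4)$ and $\cB(5)$ to $G(3)$. By Theorem \ref{exc-thm}, $G$ is exceptional and $\Hom^*(G,\cB)=0$. By Step 2 and Serre duality, $\Hom^*(G(d),\cB)=0$ for $d=1,2,3$. It follows that $\Hom^*(G(3),G)=\Hom^*(T(3),T)$. For a summand $S^\ga Q$ of $T\ot T^*$, (S1) gives $x_2\in\{4,5\}$ and $x_4\in\{1,2\}$. So either $x_3=3$, or $(x_2,x_3,x_4)$ is one of $(5,4,2)$, $(5,4,1)$, $(5,2,1)$, $(4,2,1)$. In each case $3$ is a midpoint, and $\Hom^*(G(3),G)=0$.
\end{proof}

\end{document}
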